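\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fq}{\F_{q}}
\newcommand{\Fqn}{\F_{q^n}}
\newcommand{\Fqt}{\F_{q^t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary approach to the standard form of scattered polynomials
and to their translation planes}
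\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(x)\in\Fqn[x]$ be a scattered linearized polynomial, $G_f$ the stabilizer of its graph in
$\GL(2,q^n)$, and $\cA_f$ its translation plane.
Longobardi and Zanella diagonalized $G_f$ and deduced
$(i)$~the existence of a standard form when $|G_f|>q-1$,
$(ii)$~its essential uniqueness,
$(iii)$~a description of the affine central collineations of $\cA_f$, and
$(iv)$~that $\cA_f$ can be a generalized Andr\'e plane only in the pseudoregulus case.
We give short, self-contained proofs of all these results.
The first two come from the identity $A^{q^n}=A$ in $G_f$, and the last two from the fact that a
proper subfield of $\Fqn$ has at most $q^{n/2}$ elements.
Rank distance codes, the classification of matrix fields and the structure theory of generalized
Andr\'e planes are not needed.
The proof of $(iv)$ also covers $q=3$.
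\end{abstract}

\section{Introduction}

An $\Fq$-linearized polynomial $f(x)\in\Fqn[x]$ is \emph{scattered} when the equality
$f(y)/y=f(z)/z$, with $y$ and $z$ nonzero, occurs only for $y/z\in\Fq$.
Such a polynomial determines a maximum rank distance (MRD) code \cite{Sh} and a translation plane
$\cA_f$ \cite{CLZ,LP}; an overview is given in \cite{survey}.
An invariant common to both objects is the stabilizer $G_f$ in $\GL(2,q^n)$ of the graph
$U_f=\{(x,f(x))\colon x\in\Fqn\}$.
The main result of Longobardi and Zanella \cite{LZ} says that, for $n>2$, the group $G_f$ is
diagonalizable of order $q^t-1$ with $t\mid n$, and that the following hold.
\begin{enumerate}[$(i)$]
\item If $t>1$, then $f(x)$ is equivalent under $\GL(2,q^n)$ to a \emph{standard form}
$h(x)=\sum_{j=0}^{n/t-1}c_jx^{q^{s+jt}}$ with $(s,t)=1$.
\item Every other standard form of $f(x)$ is $ah(bx)$ or $ah^{-1}(bx)$, with $a,b\in\Fqn^*$.
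\item Let $q>3$. The plane $\cA_f$ has no affine elations, and has affine homologies exactly when
$t>1$. The homologies fixing the origin then make up two symmetric cyclic groups of order
$(q^t-1)/(q-1)$.
\item Let $q>3$. Outside the pseudoregulus case, $\cA_f$ is not a generalized Andr\'e plane.
\end{enumerate}
For the Lunardon-Polverino polynomials, $(iii)$ and $(iv)$ go back to Jha and Johnson \cite{JJ}.

The proof in \cite{LZ} identifies $G_f\cup\{O\}$ with the right idealizer of an MRD code
\cite{LMTZ}, which is a field by \cite{LTZ}, and diagonalizes it by the results of Beard and
Willett on matrix fields \cite{Be,Wi}.
Part $(iii)$ rests on the description of the collineations of $\cA_f$ in \cite{CLZ}, followed by
an analysis of four types of axis.
Part $(iv)$ uses in addition an irreducibility theorem for collineation groups of generalized
Andr\'e planes \cite{Lu} and the classification of MRD codes with maximum idealizers \cite{CMPZ}.
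The first step was later shortened by Smaldore, Zanella and Zullo \cite{SZZ}, and we adopt their
argument for it.
The purpose of this paper is to replace the remaining steps by direct arguments.
Besides linear algebra and basic facts on finite fields and central collineations, we use only
Wedderburn's theorem and the additivity of origin-preserving isomorphisms of translation planes.

In Section~\ref{s:diag} we diagonalize $G_f$ by observing that its elements are annihilated by
$z^{q^n}-z$.
In Section~\ref{s:sf} one comparison of coefficients gives $(i)$ and $(ii)$.
That comparison is taken from \cite{LZ}; Giannoni \cite[proof of Theorem 1.3]{Gi} combines it with
an explicit diagonalization for a particular family of subspaces.
Section~\ref{s:tp} begins with a semilinearity criterion, adapted from the proof of
\cite[Theorem 4.2]{CLZ}.
Part $(iii)$ then follows by counting the fixed vectors of a semilinear map.
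Part $(iv)$ follows from the same criterion and the pigeonhole principle, for every $q>2$ and
without any information on the collineation groups of the planes.

\section{Preliminaries and notation}

Let $q=p^e$ with $p$ prime, let $n>1$, and put $V=\Fqn^2$ and $\theta=(q^n-1)/(q-1)$.
A star denotes removal of the zero element. Matrices act on the right of row vectors.
We write $\la v\ra$ for the $\Fqn$-span of $v\in V$, and
$\cD=\{\la v\ra\colon v\in V^*\}$ for the set of points of $\PG(1,q^n)$.
The elements $\la(1,0)\ra$ and $\la(0,1)\ra$ of $\cD$ are the \emph{coordinate axes}.

Every $\Fq$-linear map of $\Fqn$ is given by a unique polynomial $\sum_{i=0}^{n-1}b_ix^{q^i}$,
and all linearized polynomials are taken in this reduced form.
Hence an $n$-dimensional $\Fq$-subspace of $V$ is a graph $U_h$ exactly when it meets
$\la(0,1)\ra$ trivially.
An $\Fq$-subspace $U$ of $V$ is \emph{scattered} if
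\begin{equation}\label{e:sc}
u\in U^*,\quad a\in\Fqn,\quad au\in U\qquad\Longrightarrow\qquad a\in\Fq.
\end{equation}
This property is invariant under $\GL(2,q^n)$, and $U_f$ has it if and only if $f(x)$ is scattered.

From now on $f(x)$ denotes a scattered polynomial.
Its \emph{linear set} $L_f=\{\la u\ra\colon u\in U_f^*\}$ consists of $\theta$ elements of $\cD$.
A polynomial $h(x)$ is \emph{$\GL$-equivalent} to $f(x)$ if $U_h=U_fP$ for some $P\in\GL(2,q^n)$.
We say that $f(x)$, and likewise $L_f$, is of \emph{pseudoregulus type} if it is the image under
$\GL(2,q^n)$ of the corresponding object for a monomial $x^{q^s}$ with $(s,n)=1$.
Finally, set
\[
S_f=\{A\in\Fqn^{2\times2}\colon U_fA\subseteq U_f\}.
\]
This is an $\Fq$-algebra whose nonsingular elements form $G_f$.
By \eqref{e:sc}, its scalar matrices are the $aI$ with $a\in\Fq$.
If $U_h=U_fP$, then $S_h=P^{-1}S_fP$.

\section{The stabilizer of a scattered subspace}\label{s:diag}

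\subsection{Algebraic properties}

The rank argument in the next proof is that of \cite[Theorem 2.3]{SZZ}.

\begin{proposition}\label{p:field}
If $n>2$, then $S_f=G_f\cup\{O\}$ is a field of order $q^t$, where $t$ divides $n$.
\end{proposition}
\begin{proof}
Suppose that $A\in S_f$ has rank one. Its kernel and image belong to $\cD$.
By \eqref{e:sc}, the restriction of $A$ to $U_f$ has kernel and image of $\Fq$-dimension at most
one, which gives $n\le2$.
So $S_f$ is a finite division ring, hence a field by Wedderburn's theorem.
As $U_f$ is a vector space over $S_f$, its size $q^n$ is a power of $|S_f|=q^t$.
\end{proof}

The letter $t$ keeps this meaning in the rest of the paper.
If $t=1$, then $S_f$ consists of scalar matrices.

\subsection{Simultaneous diagonalization}

\begin{theorem}\label{t:diag}
Let $n>2$ and $t>1$.
There are two distinct elements $X,Y$ of $\cD\setminus L_f$ which are the eigenspaces of every
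nonscalar matrix in $S_f$.
\end{theorem}
\begin{proof}
Take a nonscalar $A\in S_f$. By Proposition~\ref{p:field}, $A^{q^n}=A$.
Since $z^{q^n}-z$ is a product of distinct linear factors over $\Fqn$, the matrix $A$ is
diagonalizable, with two eigenspaces $X,Y\in\cD$.
Every element of $S_f$ commutes with $A$, so it leaves $X$ and $Y$ invariant.
If $uA=au$ for some $u\in U_f^*$, then $a\in\Fq$ by \eqref{e:sc}, and $A-aI$ is a nonzero singular
element of $S_f$. This is impossible, so $X,Y\notin L_f$.
\end{proof}

\section{Standard form}\label{s:sf}

\begin{definition}[\cite{LZ}]
For a scattered polynomial $h(x)=\sum_{i=0}^{n-1}b_ix^{q^i}$, let $t_h$ be the greatest common
divisor of $n$ and of all differences $i-j$ with $b_ib_j\neq0$.
The indices $i$ with $b_i\ne0$ have a common residue $s$ modulo $t_h$, $0\le s<t_h$, so that
\[
h(x)=\sum_{j=0}^{n/t_h-1}c_jx^{q^{s+jt_h}}.
\]
We say that $h(x)$ is in \emph{standard form} when $t_h>1$.
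It is a \emph{standard form of} $f(x)$ if, in addition, it is $\GL$-equivalent to $f(x)$.
\end{definition}

\begin{lemma}\label{l:coeff}
For any scattered $h(x)$, the diagonal matrices in $S_h$ are the $\diag(\alpha,\alpha^{q^s})$ with
$\alpha\in\F_{q^{t_h}}$. Moreover, $(s,t_h)=1$.
\end{lemma}
\begin{proof}
The matrix $\diag(\alpha,\beta)$ lies in $S_h$ if and only if $h(\alpha x)=\beta h(x)$, that is,
$\alpha^{q^i}=\beta$ whenever $b_i\neq0$.
These powers of $\alpha$ coincide exactly when $\alpha\in\F_{q^{t_h}}$, and their common value is
then $\alpha^{q^s}$.
For $\alpha\in\F_{q^{(s,t_h)}}$ the matrix is scalar, so $(s,t_h)=1$ by \eqref{e:sc}.
\end{proof}

\begin{theorem}\label{t:sf}
Let $n>2$. Then $f(x)$ has a standard form if and only if $t>1$.
Every standard form $h(x)$ of $f(x)$ is bijective and satisfies $t_h=t$, $(s,t)=1$ and
\begin{equation}\label{e:Sh}
S_h=\{\diag(\alpha,\alpha^{q^s})\colon\alpha\in\Fqt\}.
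\end{equation}
\end{theorem}
\begin{proof}
Let $t>1$, and let $P\in\GL(2,q^n)$ map the eigenspaces $X,Y$ of Theorem~\ref{t:diag} to the
coordinate axes.
As $X,Y\notin L_f$, we have $U_fP=U_h$ for a scattered polynomial $h(x)$.
All $q^t$ matrices of $S_h=P^{-1}S_fP$ are diagonal, so $t_h=t>1$ by Lemma~\ref{l:coeff}.

Conversely, let $h(x)$ be any standard form of $f(x)$.
By Lemma~\ref{l:coeff}, $S_h$ contains a nonscalar diagonal matrix.
Hence $t>1$, and the two eigenspaces given by Theorem~\ref{t:diag} for $h(x)$ are the coordinate
axes.
So $S_h$ is diagonal, and Lemma~\ref{l:coeff} gives $t_h=t$, $(s,t)=1$ and \eqref{e:Sh}.
Since $\la(1,0)\ra\notin L_h$, the kernel of $h$ is trivial.
\end{proof}

\begin{corollary}\label{c:unique}
Let $n>2$. If $h(x)$ and $h'(x)$ are standard forms of $f(x)$, then $h'(x)=ah(bx)$ or
$h'(x)=ah^{-1}(bx)$ for some $a,b\in\Fqn^*$.
\end{corollary}
\begin{proof}
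Write $U_{h'}=U_hP$. The matrix $P$ maps the common eigenspaces of $S_h$ to those of $S_{h'}$, so
it permutes the coordinate axes.
Thus it acts as $(x,y)\mapsto(b^{-1}x,ay)$ or as $(x,y)\mapsto(b^{-1}y,ax)$.
These maps send $U_h$ to the graphs of $ah(bx)$ and $ah^{-1}(bx)$, respectively.
\end{proof}

\begin{remark}\label{r:two}
For $n=2$, a scattered polynomial is $a_0x+a_1x^q$ with $a_1\ne0$, and it is $\GL$-equivalent to
$x^q$.
The polynomials in standard form are the $cx^q$, $c\neq0$, so existence and essential uniqueness
hold trivially.
The hypothesis $n>2$ cannot be dropped from Section~\ref{s:diag}: for $n=2$ an $\Fq$-basis of $U_f$
is an $\F_{q^2}$-basis of $V$, so $G_f$ is conjugate to the nonabelian group $\GL(2,q)$.
\end{remark}

\section{Homologies and generalized Andr\'e planes}\label{s:tp}

We first fix the terminology, referring to \cite{Kn,Lu} for background.
A \emph{spread} of $V$ is a set of $q^n+1$ additive subgroups of order $q^n$, its
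\emph{components}, any two of which meet trivially.
Their cosets are the lines of a \emph{translation plane} with point set $V$, and the components
also label the points at infinity.
An isomorphism between two such planes which fixes the zero vector is additive
(\cite{An}, \cite[Theorem 1.18]{Kn}).

An \emph{affine central collineation} is a nonidentity collineation fixing every point of an affine
line, its \emph{axis}.
It has no other affine fixed point, and it fixes all lines through a unique point at infinity, its
\emph{center}. These lines are its \emph{coaxes}.
It is an \emph{elation} if the center lies on the axis, and a \emph{homology} otherwise.
Two groups of homologies are \emph{symmetric} if the axis of each is a coaxis of the other.

By \eqref{e:sc}, there are $\theta$ subspaces $dU_f$ with $d\in\Fqn^*$.
They meet pairwise trivially, none of them belongs to $\cD$, and they cover the same vectors as the
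elements of $L_f$. Therefore
\[
\cB_f=(\cD\setminus L_f)\cup\{dU_f\colon d\in\Fqn^*\}
\]
is a spread. Its plane is $\cA_f$ \cite{CLZ}. Note that
\begin{equation}\label{e:count}
|\cB_f\setminus\cD|=\theta,\qquad |\cB_f\cap\cD|=q^n+1-\theta=(q-2)\theta+2.
\end{equation}

The next lemma is a form of the familiar fact that two Desarguesian spreads with three common
components meet in a subline.
The normalization in its proof is that of \cite[Theorem 4.2]{CLZ}.
Working with a subfield, rather than with an $\Fq$-basis as is done there, makes it unnecessary to
know the kernel of the plane.

\begin{lemma}\label{l:rigid}
An additive bijection $\lambda$ of $V$ which maps more than $q^{n/2}+1$ elements of $\cD$ onto
elements of $\cD$ belongs to $\GaL(2,q^n)$.
\end{lemma}
\begin{proof}
The group $\GL(2,q^n)$ is $3$-transitive on $\cD$.
Composing $\lambda$ on both sides with elements of this group, we may assume that it fixes
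$\la(1,0)\ra$, $\la(0,1)\ra$ and $\la(1,1)\ra$.
Then $\lambda(x,y)=(g(x),g(y))$ for an additive bijection $g$ of $\Fqn$, and after multiplication
by a scalar $g(1)=1$.
The image of $\la(1,m)\ra$ lies in $\cD$ if and only if
\[
g(mx)=g(m)g(x)\quad\text{for all }x\in\Fqn.
\]
The elements $m$ with this property include $1$ and are closed under sums and products, so they
form a subfield.
It has more than $q^{n/2}$ elements, hence it is $\Fqn$. Thus $g$ is a field automorphism.
\end{proof}

Let $Z$ be the group of the $q^n-1$ nonzero scalar matrices, and let $H_f$ be the group of all
collineations of $\cA_f$ lying in $\GL(2,q^n)$.

\begin{theorem}\label{t:hom}
Let $q>3$ and $n>2$.
\begin{enumerate}[$(a)$]
\item If $t=1$, then $H_f=Z$ and $\cA_f$ has no affine central collineation.
\item If $t>1$, then the eigenspaces $X,Y\in\cD$ of Theorem~\ref{t:diag} are components of
$\cA_f$, and every affine central collineation is a homology with center $X$ or $Y$.
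Those with axis through the origin are the nonidentity elements of two symmetric cyclic groups of
order $(q^t-1)/(q-1)$: a group $K_X$ with axis $X$ and center $Y$, and a group $K_Y$ with axis $Y$
and center $X$. Furthermore, $H_f=Z\times K_X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both $Z$ and $G_f$ preserve $\cB_f$.
Conversely, an element of $H_f$ preserves $\cB_f\setminus\cD$, so it maps $U_f$ to some $dU_f$.
Hence $H_f=ZG_f$.

Let $\kappa$ be an affine central collineation.
Conjugation by a translation changes neither its center nor its type, so we may assume that the
axis is a component $W$.
Then $\kappa$ is additive, and $W$ is its set of fixed vectors.
By \eqref{e:count}, $\kappa$ maps at least $(q-3)\theta+2>q^{n/2}+1$ elements of $\cD$ onto
elements of $\cD$.
By Lemma~\ref{l:rigid} it is semilinear, with companion automorphism $\sigma$, say.
If $E$ is the fixed field of $\sigma$, then
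\begin{equation}\label{e:fix}
W\cap\la w\ra=Ew\quad\text{for every }w\in W^*.
\end{equation}
Suppose that $W\notin\cD$. Then $W$ is scattered, so $E=\Fq$, and $W$ contains an $\Fqn$-basis
$u,v$ of $V$.
From $\kappa(au+bv)=a^\sigma u+b^\sigma v$ we see that $\kappa$ has exactly $q^2$ fixed vectors,
contrary to $n>2$.
So $W\in\cD$, and \eqref{e:fix} gives $E=\Fqn$.
Thus $\kappa$ is a nonidentity element of $H_f$ fixing a nonzero vector.
For $t=1$ the group $H_f=Z$ has no such element, which proves $(a)$.

Now let $t>1$. Since $X,Y\notin L_f$, both are components.
By Theorem~\ref{t:sf} we may choose coordinates in which $X=\la(1,0)\ra$, $Y=\la(0,1)\ra$ and $S_f$
is the field in \eqref{e:Sh}. Then
\[
H_f=\{\diag(d,d\nu)\colon d\in\Fqn^*,\ \nu\in N\},\qquad
N=\{\alpha^{q^s-1}\colon\alpha\in\Fqt^*\},
\]
and $N$ is cyclic of order $(q^t-1)/(q-1)$ because $(s,t)=1$.
The elements of $H_f$ fixing a nonzero vector are those of
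\[
K_X=\{\diag(1,\nu)\colon\nu\in N\}\quad\text{and}\quad K_Y=\{\diag(\nu,1)\colon\nu\in N\},
\]
and $H_f=Z\times K_X$.
A nonidentity element of $K_X$ fixes $X$ pointwise and every coset of $Y$ setwise, so it is a
homology with axis $X$ and center $Y$.
The same holds for $K_Y$ with $X$ and $Y$ interchanged.
\end{proof}

\begin{definition}[\cite{Fo}]\label{d:andre}
A \emph{generalized Andr\'e plane} of order $q^n$ is a plane isomorphic to the translation plane of
a spread consisting of $\la(0,1)\ra$ and of subgroups
\[
\{(x,mx^{\sigma(m)})\colon x\in\Fqn\},\qquad m\in\Fqn,
\]
where $\sigma(m)\in\Aut(\Fqn)$ may depend on $m$.
\end{definition}

Such a spread is covered by $en$ copies of $\cD$, one for each field automorphism.
The idea of the last proof is that one of these copies must contain so many elements of
$\cB_f\cap\cD$ that Lemma~\ref{l:rigid} applies.

\begin{theorem}\label{t:andre}
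Let $q>2$. If $\cA_f$ is a generalized Andr\'e plane, then $f(x)$, and hence $L_f$, is of
pseudoregulus type.
\end{theorem}
\begin{proof}
For $n\le3$ the conclusion holds for every scattered polynomial.
For $n=2$ see Remark~\ref{r:two}.
For $n=3$, the condition $U_fA\subseteq U_f$ amounts to $9$ linear equations over $\Fq$ on a space
of matrices of dimension $12$. So $t=3$, and a standard form of $f(x)$ is a monomial $cx^{q^s}$
with $(s,3)=1$.

Let $n\ge4$, and let $\lambda$ be an isomorphism from $\cA_f$ to the plane of a spread as in
Definition~\ref{d:andre}.
After composition with a translation, $\lambda$ fixes the zero vector and is additive.
For $\sigma\in\Aut(\Fqn)$ put $\tau_\sigma(x,y)=(x^\sigma,y)$.
This map fixes $\la(0,1)\ra$ and sends $\{(x,mx^\sigma)\colon x\in\Fqn\}$ onto $\la(1,m)\ra$.
So each of the $(q-2)\theta+2$ elements of $\cB_f\cap\cD$ is sent onto an element of $\cD$ by at
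least one of the $en$ maps $\tau_\sigma\circ\lambda$.

Since $q>2$, we have $e\le q-2$. We also have $n\le(q^{n/2}-1)/(q-1)$.
Indeed, for $n=4$ this reads $4\le q+1$, and passing from $n$ to $n+1$ increases the right-hand
side by $q^{n/2}/(\sqrt q+1)>1$. Multiplying the two inequalities gives
\[
en\,(q^{n/2}+1)\le(q-2)\theta.
\]
By the pigeonhole principle and Lemma~\ref{l:rigid}, some $\mu=\tau_\sigma\circ\lambda$ belongs to
$\GaL(2,q^n)$.

Now $\lambda(U_f)$ is a component of the second spread, and $\mu(U_f)\notin\cD$.
Hence $\mu(U_f)=\{(x,mx^\rho)\colon x\in\Fqn\}$ for some $m\neq0$ and $\rho\in\Aut(\Fqn)$.
Applying the inverse of the companion automorphism of $\mu$ to both coordinates, we obtain
\[
U_fP=\{(x,m'x^\rho)\colon x\in\Fqn\},\qquad P\in\GL(2,q^n),\quad m'\ne0.
\]
This is a scattered $\Fq$-subspace, so the fixed field of $\rho$ is exactly $\Fq$.
Therefore $x^\rho=x^{q^s}$ with $(s,n)=1$, and $f(x)$ is $\GL$-equivalent to $x^{q^s}$.
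\end{proof}

\begin{remark}
In \cite{LZ} this theorem is proved for $q>3$.
The only value left out above, $q=2$, is settled by a theorem of Payne \cite{Pa}: an additive
permutation $h$ of $\F_{2^n}$ such that $h(x)/x$ is injective on $\F_{2^n}^*$ is a monomial
$cx^{2^s}$ with $(s,n)=1$.
For $q=2$ two elements of $\cD$ lie outside $L_f$, and taking them as coordinate axes turns $f(x)$
into such a permutation.
\end{remark}

\end{document}
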